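\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Of}{\mathbb O}
\newcommand{\mG}{\overline{G}}
\newcommand{\mGG}{\overline{G'}}
\newcommand{\vv}{\mathbf v}
\newcommand{\kk}{\mathsf k}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{Symmetric spherical Whittaker functions on $\overline{GSp_{2n}(F)}$\\ from one Hecke operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a $p$-adic field with $p$ odd. Szpruch found four explicit functions, invariant under the Weyl group in their parameter, which span the spherical Whittaker functions of a genuine unramified principal series representation of the double cover of $GSp_{2n}(F)$. We give a short proof of his theorem. It includes a proof of the underlying formula of Bump, Friedberg and Hoffstein, for all four orbits of Whittaker characters at once. A single Hecke operator gives a nearest neighbour recurrence, and a maximum principle identifies the solution. No functional equation and no Iwahori fixed vectors are needed.
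\end{abstract}

\section{Introduction}
Let $F$ be a $p$-adic field with $p$ odd, and let $\mG\subset\mGG$ be the metaplectic double covers of $G=Sp_{2n}(F)$ and $G'=GSp_{2n}(F)$. A genuine unramified principal series representation $I(\omega)$ of $\mGG$ has four independent Whittaker functionals. The main theorem of Szpruch's paper, Theorem 6.1 of \cite{Sz}, gives four explicit symmetric functions which span the resulting spherical Whittaker functions. We give a new proof of this theorem, including the exact normalizing factors; see Theorem \ref{main}.

The difficulty lies in a formula on $\mG$. For the Whittaker characters of conductor zero it is due to Bump, Friedberg and Hoffstein \cite{BFH}, and Szpruch adapted their proof to the remaining orbits. That proof follows Casselman and Shalika \cite{CS}: one establishes the functional equations of the Jacquet integral, expands the spherical vector in a special basis of Iwahori fixed vectors, and deduces all the terms from one of them. The same method was applied to other covers by Chinta and Offen \cite{CO} and by McNamara \cite{Mc2}. Patnaik and Pusk\'as \cite{PP} compute Iwahori--Whittaker functions recursively and sum them by an identity for Demazure--Lusztig operators.

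We now outline our argument. After removing a character, a spherical Whittaker function on $\mG$ with parameter $\alpha\in(\C^*)^n$ is a function $\phi$ on $\Z^n$ supported on the cone $0\le k_1\le\dots\le k_n$. The Hecke operator of the highest root shows that on this cone
\[
\sum_{i=1}^n\bigl(\phi(k+e_i)+\phi(k-e_i)\bigr)+r\,\mathbf 1_{k_1=0}\,\phi(k)=\sum_{i=1}^n(\alpha_i+\alpha_i^{-1})\,\phi(k).
\]
The orbit of the Whittaker character enters only through the number $r\in\{0,\pm q^{-1/2}\}$, which comes from a quadratic Gauss sum. The alternating sum in the desired formula satisfies the same recurrence. For suitable real $\alpha$, the difference of the two solutions, multiplied by $\alpha^k$, is bounded and tends to zero away from the walls. The triangle inequality then forces it to vanish. Thus the symmetry in $\alpha$ is a consequence of the computation, and does not have to be proved beforehand.

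The use of Hecke recurrences goes back to Shintani \cite{Shin}. For linear groups there are also proofs based on the structure of Hecke algebras, due to Gurevich and Karasiewicz \cite{GK} and to Luo \cite{L}. The work closest to ours is that of Chhaibi \cite{Ch}, who treats split linear groups with a minuscule cocharacter. The idea of characterizing the Whittaker function as a bounded harmonic function for one operator, with the Gindikin--Karpelevich constant as its limit, is his. He carries it out with random walks on the Borel subgroup and a reflection principle. His theorem does not apply here, since our group is not linear and $G$ has no minuscule cocharacter. What we add is that on the double cover the coroot of the highest root can serve instead, because all its unwanted terms but one cancel (Lemma \ref{hecke}), and that an elementary estimate, which absorbs the remaining term, can replace the probabilistic argument (Lemma \ref{max}). For $n=1$ the recurrence is a local form of Shimura's formula for $T(p^2)$ in half integral weight \cite{Shim}. The passage from $\mG$ to $\mGG$ follows \cite{Sz}.

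We use no result of \cite{Sz} or \cite{BFH}, and no case of the Casselman--Shalika formula. Sections \ref{notation} and \ref{groups} state the facts about the Weil factor and the cover which we take from the literature. Section \ref{reps} contains two standard lemmas on Jacquet integrals, with their usual proofs. The new argument is in Section \ref{core}, and the main theorem is deduced in Section \ref{last}.

\section{General notation}\label{notation}
We write $\Of$ for the integers of $F$, $\pi$ for a uniformizer, $q$ for the order of the residue field and $u_0$ for a fixed non-square unit. The set $Y=\{1,u_0,\pi,\pi u_0\}$ represents $F^*/F^{*2}$. The Hilbert symbol $(\cdot,\cdot)$ is trivial on $\Of^*\times\Of^*$, it satisfies $(a,-a)=1$, and $c\mapsto(c,\pi)$ is the non-trivial quadratic character of $(\Of/\pi)^*$.

Fix a character $\psi$ of $F$ which is trivial on $\Of$ but not on $\pi^{-1}\Of$. The normalized Weil factor $\gamma(a)=\gamma_\psi(a)$ is the Weil index of $\psi(ax^2)$ divided by that of $\psi(x^2)$. By the appendix to \cite{R},
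\begin{equation}\label{weil}
\gamma(ab)=\gamma(a)\gamma(b)(a,b),\qquad \gamma(\Of^*F^{*2})=1,\qquad
\sum_{c\in(\Of/\pi)^*}(c,\pi)\psi(c/\pi)=q^{1/2}\gamma(\pi).
\end{equation}

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$ and let $\rho=(1,2,\dots,n)$. We call $k\in\Z^n$ dominant if $0\le k_1\le\dots\le k_n$. We put $|k|=\sum k_i$ and $\alpha^k=\prod\alpha_i^{k_i}$. Haar measures on compact groups have mass one, and those on $F$ and on unipotent groups give mass one to the integral points.

\section{Groups}\label{groups}
\subsection{Linear groups}
The groups $G$ and $G'$ are defined by the form $J=\left(\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right)$. We name the standard basis of $F^{2n}$, in order, $\vv_n,\dots,\vv_1,\vv_{-n},\dots,\vv_{-1}$, and we index matrix entries accordingly. Let $N$ be the group of $u\in G$ with $u\vv_j\in\vv_j+\sum_{i>j}F\vv_i$ for all $j$. Let $T\subset T'$ be the diagonal tori of $G$ and $G'$, and let $B=TN$. The elements of $T'$ are
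\[
[d,y]=\diag(d,yd^{-1}),\qquad d=\diag(a_n,\dots,a_1),\quad y\in F^*.
\]
Put $\iota(y)=[I_n,y]$. For $t=[d,1]$ put $k(t)=(\ord a_1,\dots,\ord a_n)$. The modular character is given by $\delta^{1/2}(t)=\prod|a_i|^i$.

The Weyl group $W_{2n}$ acts on $\Z^n$ by signed permutations, and its long element acts by $-1$. The positive coroots are $e_j\pm e_i$ for $i<j$, which belong to the short roots, and the $e_i$, which belong to the long roots. For $j\in\{\pm1,\dots,\pm n\}$ let $x_j(a)$ be the long root element with entry $a$ in position $(j,-j)$. Let $h_j(a)\in T$ multiply $\vv_{\pm j}$ by $a^{\pm1}$ and fix the other basis vectors.

\subsection{Rao's cocycle and metaplectic groups}
The group $\mGG$ is $G'\times\{\pm1\}$, with multiplication defined by the extension $\tilde c$ of Rao's cocycle. A bar denotes the inverse image in $\mGG$. We need three properties of $\tilde c$; see Section 5 of \cite{R} and Section 2 of \cite{Sz1}.
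\begin{itemize}
\item[(C1)] $\tilde c([d,y],[d',y'])=(\det d,\,y'\det d')$.
\item[(C2)] There is a map $\xi:G\to F^*/F^{*2}$ such that $\tilde c(g,g')=\tilde c(g',g)=(\xi(g),\xi(g'))$ for all $g'\in G$ and all $g=\left(\begin{smallmatrix}X&*\\0&*\end{smallmatrix}\right)$ in the Siegel parabolic subgroup of $G$. For such $g$, $\xi(g)=\det X$.
\item[(C3)] On the copy of $SL_2(F)$ acting on $\vv_i,\vv_{-i}$, $i>0$, the cocycle is Kubota's:
\[
\tilde c(g,g')=(\xi(g),\xi(g'))\,(-\xi(g)\xi(g'),\xi(gg')),
\]
where $\xi\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is $c$ if $c\ne0$ and is $d$ otherwise.
\end{itemize}
Elements $g$ of $T'$, of $N$ and of the groups $x_j(F)$ are identified with $(g,1)$. Products are taken in the cover, and a sign $\epsilon$ in such a product stands for $(I_{2n},\epsilon)$. A function $f$ is genuine if $f(\epsilon g)=\epsilon f(g)$. By (C1) the group $\overline T$ is abelian and $\iota$ is a homomorphism into $\mGG$. By (C2), $N$ is a subgroup of $\mG$.

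\subsection{Splittings}
Suppose that every element of a subgroup $H\subset G$ is a square in $H$. Then the cover has at most one splitting over $H$, because the lift of $h^2$ must be the square of either lift of $h$. This applies to unipotent algebraic subgroups and, since $p$ is odd, to pro-$p$ subgroups. Splittings over such subgroups are therefore compatible with inclusions and with conjugation. We use this freely.

The cover splits over $G(\Of)$; see Chapter 2 of \cite{MVW}. The splitting is unique, since $G(\Of)$ is generated by integral root subgroups. Denote its image by $K$. For each of the two characters $\eta$ of $\Of^*$ with $\eta^2=1$, the group
\[
K^\eta=K\cdot\{(\iota(u),\eta(u)):u\in\Of^*\}
\]
is then a lift of $G'(\Of)$. Weyl group elements will always be represented in $K$, and $w_0$ represents the long element.

Consider the copy of $SL_2(F)$ attached to a simple root or to a positive long root. Write $x_+(a),x_-(a),h(a),s$ for its elements
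$\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}a&0\\0&1/a\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$,
each lifted with second coordinate $1$.

\begin{lem}\label{signs}
(1) For $t\in T$ and $w\in W_{2n}$ we have $w(t,1)w^{-1}=(wtw^{-1},1)$.\\
(2) The maps $x_\pm$ are homomorphisms, $s\in K$, $T(\Of)\subset K$, and
\begin{equation}\label{iwasawa}
x_-(a)\in x_+(a^{-1})\,h(a^{-1})\,K\qquad\text{for }|a|\ge1.
\end{equation}
\end{lem}
\begin{proof}
Part (1) follows from (C2), since $\xi$ is $W_{2n}$-invariant on $T$. For (2) we claim that
\[
x_\pm(a)=x_\pm(a/2)^2,\qquad x_-(a)=x_+(a^{-1})\,h(a^{-1})\,s\,x_+(a^{-1}).
\]
These hold for matrices. For a short simple root the cocycle is trivial on our $SL_2(F)$ by (C2). For a long root, (C3) produces no sign, because $(a/2,a/2)(-1,a)=(-1,2)=1$ and $(-a,a)=1$. The first identity shows that $x_\pm$ are the unique splittings, so $x_\pm(\Of)\subset K$. The second gives $s\in K$ when $a=1$, and hence gives \eqref{iwasawa}. Taking $|a|=1$ we get $h_i(\Of^*)\subset K$, and so $T(\Of)\subset K$ by (C1).
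\end{proof}

\section{Representations}\label{reps}
\subsection{Genuine principal series of $\mG$}
By (C1) and \eqref{weil},
\[
\nu([d,1],\epsilon)=\epsilon\,\gamma(\det d)\,\delta^{1/2}([d,1])
\]
is a character of $\overline T$, trivial on $T(\Of)$. For $\alpha\in(\C^*)^n$ let $I(\alpha)$ be the space of smooth functions $f$ on $\mG$ such that
\[
f(tug)=\nu(t)\alpha^{k(t)}f(g)\qquad(t\in\overline T,\ u\in N).
\]
We write $g\cdot f$ for right translation. Since $\mG=\overline BK$, the $K$-fixed vectors form a line, spanned by the function $f_\alpha$ with $f_\alpha(1)=1$.

The next lemma is the Gindikin--Karpelevich formula, proved by the reduction to rank one used in \cite{La}.

\begin{lem}\label{GK}
If $|\alpha_n|<\dots<|\alpha_1|<1$, then $\int_Nf_\alpha(w_0u)\,du$ converges absolutely and equals
\[
C(\alpha)=\prod_{i<j}\frac{(1-q^{-1}\alpha_j\alpha_i^{-1})(1-q^{-1}\alpha_j\alpha_i)}{(1-\alpha_j\alpha_i^{-1})(1-\alpha_j\alpha_i)}\ \prod_i\frac{1-q^{-1}\alpha_i^2}{1-\alpha_i^2}.
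\]
\end{lem}
\begin{proof}
Fix a simple root, and assume for the moment only that $z=\alpha^{k(h(\pi))}$ satisfies $|z|<1$. We have $f_\alpha(x_-(a))=1$ for $a\in\Of$. If $|a|=q^m>1$, then by \eqref{iwasawa} this value is $q^{-m}z^m$ for a short root and $q^{-m}z^m\gamma(a)$ for the long root. The mean of $\gamma$ on $|a|=q^m$ is $1$ for even $m$ and $0$ for odd $m$. Since $sx_+(a)=x_-(-a)s$, we obtain
\[
\int_Ff_\alpha(sx_+(a)g)\,da=\frac{1-q^{-1}z'}{1-z'}\,f_{{}^s\alpha}(g)
\]
at $g=1$, where $z'=z$ for a short root and $z'=z^2$ for the long root. By a change of variables and Lemma \ref{signs}(1), the left side is a $K$-fixed vector of $I({}^s\alpha)$. So the identity holds for all $g$.

A reduced expression for the long element writes the integral over $N$ as an iterate of these integrals, with one factor for each positive coroot. This gives $C(\alpha)$. The same computation for $|f_\alpha|$, where $z'=|z|$ for every root, proves absolute convergence and justifies the iteration.
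\end{proof}

\subsection{Whittaker functionals}
Fix units $b_1,\dots,b_{n-1}$, and define characters of $N$ by
\[
\theta(u)=\psi\Bigl(-u_{1,-1}+\sum_{i=1}^{n-1}b_iu_{i+1,i}\Bigr),\qquad
\theta_y(u)=\theta\bigl(\iota(y)^{-1}u\,\iota(y)\bigr)\quad(y\in Y).
\]
Thus $\theta$ is an arbitrary normalized character which agrees with $\psi^{-1}$ on the long simple root, as in \cite{Sz}. The character $\theta_y$ equals $\theta$ on the short simple roots, and $\theta_y(x_1(a))=\psi(-ya)$. A $\theta_y$-functional is a linear form $\Lambda$ with $\Lambda(u\cdot f)=\theta_y(u)\Lambda(f)$ for $u\in N$.

The following argument is that of Rodier \cite{Ro} and \cite{CS}, run over a ring as in \cite{HKP}.

\begin{lem}\label{rodier}
For every $\alpha$ the $\theta_y$-functionals on $I(\alpha)$ form a line. It has a generator $\Lambda_{\alpha,y}$ such that
\[
W_{\alpha,y}(g)=\Lambda_{\alpha,y}(g\cdot f_\alpha)
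\]
is a Laurent polynomial in $\alpha$ for each $g$, and such that in the domain of Lemma \ref{GK}
\begin{equation}\label{jacquet}
\Lambda_{\alpha,y}(f)=\int_Nf(w_0u)\theta_y^{-1}(u)\,du.
\end{equation}
\end{lem}
\begin{proof}
The Bruhat decomposition filters the $N$-module $I(\alpha)$ with quotients $C_c^\infty(N_w\backslash N)$, where $N_w=N\cap w^{-1}Nw$. If $w\ne w_0$ then $N_w$ contains a simple root subgroup, on which $\theta_y\neq1$, so this quotient has no $(N,\theta_y)$-coinvariants. Taking coinvariants is exact (\cite{BZ}, 2.35). Hence the functionals on $I(\alpha)$ correspond, by restriction, to those on the submodule $C_c^\infty(N)$ of functions supported in the open cell. On that submodule they are the multiples of \eqref{jacquet}. This defines $\Lambda_{\alpha,y}$. In the domain of Lemma \ref{GK} the integral converges for every $f$, since $|f|$ is bounded by a multiple of $|f_\alpha|$, and so it equals $\Lambda_{\alpha,y}$.

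Now treat the $\alpha_i$ as indeterminates, and let the functions take values in $\C[\alpha_1^{\pm1},\dots,\alpha_n^{\pm1}]$. The same filtration gives a finite expression
\[
g\cdot f_\alpha=f_0+\sum_{j\geq 1}\bigl(u_j\cdot f_j-\theta_y(u_j)f_j\bigr),\qquad u_j\in N,
\]
with $f_0$ supported in the open cell. After any specialization of $\alpha$, $W_{\alpha,y}(g)$ is the integral \eqref{jacquet} of $f_0$. That integral is a finite sum of Laurent polynomials.
\end{proof}

\section{The formula of Bump, Friedberg and Hoffstein for all orbits}\label{core}
For $y\in Y$ put
\[
r(y)=\begin{cases}(y,\pi)\,q^{-1/2}&\ord y=0,\\0&\ord y=1.\end{cases}
\]
Put $E(\alpha)=\sum_i(\alpha_i+\alpha_i^{-1})$, and for a function $\phi$ on $\Z^n$ put
\[
L_r\phi(k)=\sum_{i=1}^n\bigl(\phi(k+e_i)+\phi(k-e_i)\bigr)+r\,\mathbf 1_{k_1=0}\,\phi(k).
\]

\subsection{One Hecke operator}
Let $\tau=h_{-n}(\pi)$, and let $\ell$ be the number of lines in $(\Of/\pi)^{2n}$. The operator
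\[
\HH\Psi(g)=\frac{\ell}{q^{n-1}\gamma(\pi)}\int_K\Psi(g\kappa\tau)\,d\kappa
\]
acts on right $K$-invariant functions on $\mG$, where it is a finite linear combination of right translations.

\begin{lem}\label{hecke}
Let $(\vartheta,r)$ be either $(\theta_y,r(y))$ or $(1,0)$. Let $\Psi$ be a genuine function on $\mG$ with $\Psi(ug\kappa)=\vartheta(u)\Psi(g)$ for $u\in N$, $\kappa\in K$. Define $\phi$ by $\Psi(t)=\nu(t)\phi(k(t))$ for $t\in\overline T$. If $k=k(t)$ is dominant, then
\[
\HH\Psi(t)=\nu(t)\,L_r\phi(k).
\]
\end{lem}
\begin{proof}
Let $K_1$ be the kernel of reduction modulo $\pi$ on $K$, and put $P(g)=\int_{K_1}\Psi(t\kappa g)\,d\kappa$. Since $k$ is dominant, $\vartheta$ is trivial on $tN(\Of)t^{-1}$. As $K_1$ is normal in $K$, it follows that $P$ is left invariant under $K_1N(\Of)$. It is also right $K$-invariant, and
\[
\int_K\Psi(t\kappa\tau)\,d\kappa=\int_KP(\kappa\tau)\,d\kappa.
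\]
By the Bruhat decomposition modulo $\pi$, each $\kappa\in K$ lies in some $K_1N(\Of)wB(\Of)$. Let $w\vv_n\in\Of^*\vv_j$, so that $j$ is the least index at which $\kappa\vv_n$ has a unit coordinate. Since $\tau^{-1}B(\Of)\tau\subset K$, Lemma \ref{signs}(1) gives $P(\kappa\tau)=P(w\tau w^{-1})=P(h_{-j}(\pi))$. The group $K$ is transitive on the $\ell$ lines. The number of lines with least index $j$ is $q^{n-i}$ for $j=i>0$, and $q^{n+i-1}$ for $j=-i$. Therefore
\begin{equation}\label{count}
\gamma(\pi)\,\HH\Psi(t)=\sum_{i=1}^n\Bigl(q^{i}P(h_i(\pi))+q^{1-i}P(h_{-i}(\pi))\Bigr).
\end{equation}

The map $g\mapsto h_j(\pi)^{-1}gh_j(\pi)$ divides the $(j,-j)$ entry by $\pi^2$, fixes the diagonal, and lowers the order of any other entry by at most one. So it carries into $K$ the subgroup of $K_1$ on which the $(j,-j)$ entry lies in $\pi^2\Of$. No sign occurs, since this is a pro-$p$ group. Its cosets in $K_1$ are represented by the $x_j(\pi c)$, and so
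\[
P(h_j(\pi))=q^{-1}\sum_{c\in\Of/\pi}\Psi\bigl(t\,x_j(\pi c)\,h_j(\pi)\bigr).
\]
For $j=i>0$ all the terms are equal, and
\[
q^iP(h_i(\pi))=\gamma(\pi)\nu(t)\phi(k+e_i).
\]
For $j=-i$ and a unit $c$, \eqref{iwasawa} and (C1) give
\begin{align*}
x_{-i}(\pi c)\,h_i(\pi^{-1})K&=h_i(\pi^{-1})\,x_{-i}(c/\pi)K\\
&=h_i(\pi^{-1})\,x_i(\pi/c)\,h_i(\pi/c)K=(-c,\pi)\,x_i\bigl(1/(c\pi)\bigr)K.
\end{align*}
Let $a_i$ be the $(i,i)$ entry of $t$. Adding the term $c=0$, we get
\[
q^{1-i}P(h_{-i}(\pi))=\gamma(\pi)\nu(t)\phi(k-e_i)
+q^{-i}\nu(t)\phi(k)\sum_{c\in(\Of/\pi)^*}(-c,\pi)\,\vartheta\Bigl(x_i\Bigl(\frac{a_i^2}{c\pi}\Bigr)\Bigr).
\]
Unless $i=1$, $k_1=0$ and $\vartheta=\theta_y$ with $y$ a unit, the factor $\vartheta(\cdots)$ is identically $1$ and the last sum vanishes. In the remaining case the substitution $c\mapsto-ya_1^2/c$ and \eqref{weil} show that the sum is $(y,\pi)q^{1/2}\gamma(\pi)=qr\gamma(\pi)$. Inserting these values in \eqref{count} proves the lemma.
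\end{proof}

\subsection{A maximum principle}
We say that a function $\Phi$ on $\Z^n$ \emph{has limit} $C$ if it is bounded and $\Phi(k+m\rho)\to C$ as $m\to\infty$, uniformly for dominant $k$.

\begin{lem}\label{max}
Let $\alpha\in(0,1)^n$ and $|r|\le\alpha_1$. Suppose that
\begin{equation}\label{rec}
L_r\phi(k)=E(\alpha)\phi(k)\ \text{ for dominant }k,\qquad \phi(k)=0\ \text{ for all other }k.
\end{equation}
If $\Phi(k)=\alpha^k\phi(k)$ has limit $0$, then $\phi=0$.
\end{lem}
\begin{proof}
Put $E=E(\alpha)$ and $M=\sup|\Phi|$. For dominant $k$,
\[
E\,\Phi(k)=\sum_i\bigl(\alpha_i^{-1}\Phi(k+e_i)+\alpha_i\Phi(k-e_i)\bigr)+r\,\mathbf 1_{k_1=0}\,\Phi(k).
\]
The last term has absolute value at most $\alpha_1M$, and it occurs only when the term $\alpha_1\Phi(k-e_1)$ vanishes. Hence, for each $i$, we have $E|\Phi(k)|\le(E-\alpha_i^{-1})M+\alpha_i^{-1}|\Phi(k+e_i)|$. Since $\alpha_i<1$, this gives
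\[
M-|\Phi(k+e_i)|\le E\,\bigl(M-|\Phi(k)|\bigr).
\]
One can go from $k$ to $k+m\rho$ by such steps through dominant points, raising first $k_n$, then $k_{n-1}$, and so on. Thus
\[
M-|\Phi(k+m\rho)|\le E^{m|\rho|}\bigl(M-|\Phi(k)|\bigr).
\]
For fixed $m$ the right side has infimum $0$ over dominant $k$. So the supremum of $|\Phi(k+m\rho)|$ over dominant $k$ equals $M$ for every $m$. Letting $m\to\infty$ gives $M=0$.
\end{proof}

\subsection{The explicit formula}
For a Laurent polynomial $Q$ in $\alpha$ let $A(Q)=\sum_{w\in W_{2n}}\det(w)\,{}^wQ$. Recall from Chapter VI, \S3.3 of \cite{Bo} that $A(Q)$ is always divisible by the Weyl denominator
\begin{equation}\label{denom}
\Delta(\alpha)=A(\alpha^\rho)=(-1)^n\alpha^{-\rho}\prod_{i<j}(1-\alpha_j\alpha_i^{-1})(1-\alpha_j\alpha_i)\prod_i(1-\alpha_i^2).
\end{equation}
For dominant $k$ define
\[
S_r(\alpha,k)=\Delta(\alpha)^{-1}A\Bigl(\prod_{i=1}^n(1-r\alpha_i^{-1})\alpha_i^{k_i+i}\Bigr),
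\]
and put $S_r(\alpha,k)=0$ for other $k$. This is a $W_{2n}$-invariant Laurent polynomial in $\alpha$, and
\begin{equation}\label{flip}
S_{-r}(-\alpha,k)=(-1)^{|k|}S_r(\alpha,k).
\end{equation}
For $r\in\{0,\pm q^{-1/2}\}$ define also
\[
D_r(\alpha)=\prod_{i<j}(1-q^{-1}\alpha_j\alpha_i^{-1})(1-q^{-1}\alpha_j\alpha_i)\ \prod_i\frac{1-q^{-1}\alpha_i^2}{1-r\alpha_i}.
\]
If $r\ne0$ the last product is $\prod(1+r\alpha_i)$. So each $D_r$ is a Laurent polynomial dividing $D_0$.

\begin{thm}\label{formula}
Let $y\in Y$ and $r=r(y)$. For all $\alpha\in(\C^*)^n$ and $t\in\overline T$,
\[
W_{\alpha,y}(t)=\nu(t)\,D_r(\alpha)\,S_r(\alpha,k(t)).
\]
\end{thm}
\begin{proof}
Both sides are Laurent polynomials in $\alpha$. We may therefore assume that $\alpha$ is real, with $0<\alpha_n<\dots<\alpha_1<1$ and $\alpha_1>q^{-1/2}$. Write $W_{\alpha,y}(t)=\nu(t)\phi(k(t))$. We show that $\phi$ and $D_rS_r$ both satisfy \eqref{rec}, and that after multiplication by $\alpha^k$ both have limit $C(\alpha)$. Lemma \ref{max}, applied to their difference, then proves the theorem.

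\emph{The recurrence for $\phi$.} For $u\in N(\Of)$ we have $W_{\alpha,y}(t)=\theta_y(tut^{-1})W_{\alpha,y}(t)$. So $\phi(k)=0$ unless $k_i\le k_{i+1}$ for all $i$ and $2k_1+\ord y\ge0$, that is, unless $k$ is dominant. The $K$-fixed vector $\HH f_\alpha$ is a multiple of $f_\alpha$. Lemma \ref{hecke}, with $\vartheta=1$ and $t=1$, shows that the multiple is $E(\alpha)$. Hence $\HH W_{\alpha,y}=E(\alpha)W_{\alpha,y}$, and Lemma \ref{hecke} with $\vartheta=\theta_y$ gives \eqref{rec}.

\emph{The limit for $\phi$.} Let $k=k(t)$. The substitution $u\mapsto tut^{-1}$ in \eqref{jacquet}, with Lemma \ref{signs}(1), gives
\[
\alpha^k\phi(k)=\int_Nf_\alpha(w_0u)\,\theta_y^{-1}(tut^{-1})\,du.
\]
On any given compact subset of $N$, the character in this integral is trivial once $k-m\rho$ is dominant for a sufficiently large $m$. By Lemma \ref{GK}, $\alpha^k\phi(k)$ has limit $C(\alpha)$.

\emph{The recurrence for $S_r$.} Put $Q=\alpha^\rho\prod(1-r\alpha_i^{-1})$, and $a(k)=A(Q\alpha^k)$ for all $k\in\Z^n$. Since $E$ is $W_{2n}$-invariant,
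\[
E(\alpha)a(k)=\sum_i\bigl(a(k+e_i)+a(k-e_i)\bigr).
\]
Let $k$ be dominant, and let $k'$ be a non-dominant point in this sum. There are two possibilities. If $k'_i=k'_{i+1}+1$ for some $i$, then $Q\alpha^{k'}$ is symmetric in $\alpha_i,\alpha_{i+1}$, so $a(k')=0$. Otherwise $k_1=0$ and $k'=k-e_1$. Then $Q\alpha^{k'}-rQ\alpha^k$ depends on $\alpha_1$ through the factor $(1-r\alpha_1^{-1})(1-r\alpha_1)$, which is invariant under $\alpha_1\mapsto\alpha_1^{-1}$. So $a(k')=r\,a(k)$. This proves \eqref{rec} for $S_r$.

\emph{The limit for $S_r$.} We have
\[
\alpha^ka(k)=\sum_w\det(w)\,{}^wQ\;\alpha^{k+wk}.
\]
The term $w=-1$ is the constant $(-1)^n\alpha^{-\rho}\prod(1-r\alpha_i)$. For dominant $k$, the vector $k+wk=k-(-w)k$ is a non-negative combination of positive coroots, so $\alpha^{k+wk}\le1$. The inequality is strict for $k=\rho$ and $w\ne-1$. Hence the other terms are bounded, and at $k+m\rho$ they tend to $0$ uniformly. By \eqref{denom}, $\alpha^kD_r(\alpha)S_r(\alpha,k)$ has limit $C(\alpha)$.
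\end{proof}

\section{Unramified principal series of $\overline{GSp_{2n}(F)}$}\label{last}
\subsection{A standard model}
Put $z(b)=(bI_{2n},1)$ for $b\in F^*$. These elements commute with $\mG$, because $G$ is perfect. The products $z(b)g$ with $g\in\mG$ make up the subgroup of elements with square similitude, whose cosets are represented by $\iota(Y)$. By (C1), $\overline{T^+}=z(F^*)\overline T$ is a maximal abelian subgroup of $\overline{T'}$. Its genuine characters which are trivial on $\overline{T^+}\cap K^\eta=z(\Of^*)T(\Of)$ are
\[
\alpha\boxtimes\beta:\ z(b)\,t\longmapsto\gamma(b^n)\beta^{\ord b}\,\delta^{-1/2}(t)\nu(t)\alpha^{k(t)}\qquad(\alpha\in(\C^*)^n,\ \beta\in\C^*).
\]
The unramified genuine characters $\omega$ of the center of $\overline{T'}$ are the restrictions of these. Fix $\omega$, and an extension $\alpha\boxtimes\beta$ of it.

By definition, $I(\omega)$ is parabolically induced from the irreducible representation of $\overline{T'}$ with central character $\omega$. By the Stone--von Neumann theorem, that representation is induced from any extension of $\omega$ to a maximal abelian subgroup; see \cite{Mc1}. Thus $I(\omega)$ is the space of smooth functions $f$ on $\mGG$ with
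\[
f(z(b)\,tug)=\gamma(b^n)\beta^{\ord b}\,\nu(t)\alpha^{k(t)}f(g)\qquad(t\in\overline T,\ u\in N).
\]
The group $\mGG$ is the union of $\overline{T^+}NK^\eta$ and $\overline{T^+}N\iota(\pi)K^\eta$, on which the similitude has even and odd order respectively. A $K^\eta$-fixed vector vanishes on the second set, because by (C1) the commutator of $\iota(\pi)$ and $h_1(u_0)$ is the sign $-1$. So the $K^\eta$-fixed vectors form a line. It is spanned by the function $f^\eta$ which is supported on the first set and restricts to $f_\alpha$ on $\mG$. The spherical $\theta$-Whittaker functions attached to $I(\omega)$ are the images of $f^\eta$ under
\[
\mathrm{Wh}(\omega)=\Hom_{\mGG}\bigl(I(\omega),\Ind_{\overline N}^{\mGG}\theta\bigr),
\]
where $\theta$ is extended to a genuine character of $\overline N$.

\subsection{Main result}
Every element of $\overline{T'}$ can be written as
\begin{equation}\label{h}
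h=\iota(\pi^{-m})\,z(b)\,t\,(\iota(u),\epsilon),\qquad m\in\{0,1\},\quad b\in F^*,\quad t=[d,1]\in T,\quad u\in\Of^*.
\end{equation}
Put $l=\ord b$, $k=k(t)$ and $r_0=(-1,\pi)q^{-1/2}$. Szpruch's functions are
\[
\kk^{\eta\,\pm}_{\alpha,\beta}(h)=\epsilon\,\eta(u)\,\gamma(b^n)^{-1}\beta^l\,\gamma(\det d)^{-1}\delta^{1/2}(t)\cdot
\begin{cases}
S_{r_0}(\alpha,k)&\text{for the sign $+$ and }m=0,\\
S_0(\alpha,k)&\text{for the sign $-$ and }m=1,\\
0&\text{otherwise,}
\end{cases}
\]
extended to $\mGG$ by $\kk^{\eta\,\pm}_{\alpha,\beta}(xh\kappa)=\theta(x)\kk^{\eta\,\pm}_{\alpha,\beta}(h)$ for $x\in N$, $\kappa\in K^\eta$.

\begin{thm}\label{main}
For all $\alpha$, $\beta$ and $\eta$, the four functions
\begin{equation}\label{four}
\kk^{\eta\,\pm}_{\alpha,\beta},\qquad\kk^{\eta\,\pm}_{-\alpha,(-1)^n\beta}
\end{equation}
are well defined and are unchanged under $\alpha\mapsto{}^w\alpha$ for $w\in W_{2n}$. Every spherical $\theta$-Whittaker function attached to $I(\omega)$ lies in their span.

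More precisely, $\mathrm{Wh}(\omega)$ has a basis of Jacquet integrals $\Omega_y$, $y\in Y$, such that for $v\in\{1,u_0\}$ and $\sigma=(-v,\pi)$,
\begin{equation}\label{exact}
\Omega_v(f^\eta)=\eta(v)D_{r(v)}(\alpha)\,\kk^{\eta\,+}_{\sigma\alpha,\sigma^n\beta},\qquad
\Omega_{v\pi}(f^\eta)=\eta(v)D_0(\alpha)\,\kk^{\eta\,-}_{\sigma\alpha,\sigma^n\beta}.
\end{equation}
\end{thm}
\begin{proof}
For $f\in I(\omega)$ and $y\in Y$ define $f_y(g)=f(g\,\iota(y))$ for $g\in\mG$. The map $f\mapsto(f_y)_{y\in Y}$ is a linear isomorphism from $I(\omega)$ onto $I(\alpha)^4$. Under it, $x\in N$ acts on the component $y$ as $\iota(y)x\,\iota(y)^{-1}$. By Lemma \ref{rodier}, the forms $f\mapsto\Lambda_{\alpha,y}(f_y)$ are therefore a basis of the $\theta$-functionals on $I(\omega)$. By Frobenius reciprocity, the maps
\[
\Omega_y(f)(g)=\Lambda_{\alpha,y}\bigl((g\cdot f)_y\bigr)
\]
are a basis of $\mathrm{Wh}(\omega)$.

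Let $h$ be as in \eqref{h}. The support of $f^\eta$ shows that $\Omega_y(f^\eta)(h)=0$ unless $\ord y=m$. If $y=v\pi^m$, then by (C1)
\[
\iota(y)h=(v,\pi)^{nl+|k|}\,z(b)\,t\,(\iota(uv),\epsilon).
\]
Hence $(h\cdot f^\eta)_y$ is a multiple of $t\cdot f_\alpha$, and Theorem \ref{formula}, with $r=r(y)$, gives
\[
\Omega_y(f^\eta)(h)=\epsilon\,\eta(uv)\,(v,\pi)^{nl+|k|}\,\gamma(b^n)\beta^l\,\gamma(\det d)\,\delta^{1/2}(t)\,D_r(\alpha)S_r(\alpha,k).
\]
By \eqref{weil}, $\gamma(a)=(-1,\pi)^{\ord a}\gamma(a)^{-1}$. Together with \eqref{flip}, this turns the right side into
\[
\eta(v)D_r(\alpha)\cdot\epsilon\,\eta(u)\,\gamma(b^n)^{-1}(\sigma^n\beta)^l\,\gamma(\det d)^{-1}\delta^{1/2}(t)\,S_{\sigma r}(\sigma\alpha,k).
\]
Here $\sigma r=r_0$ if $m=0$, and $\sigma r=0$ if $m=1$. This is \eqref{exact}.

When $D_0(\alpha)\ne0$, this computation also shows that the values assigned to the functions \eqref{four} do not depend on the chosen decompositions. These values are Laurent polynomials in $\alpha$, so the same is true for all $\alpha$. Finally, the symmetry of the functions is that of $S_r$.
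\end{proof}

Expanding $\prod(1-r\alpha_i^{-1})\alpha^\rho$, we see that every monomial other than $\alpha^\rho$ is fixed by a reflection. So $S_r(\alpha,0)=1$, and none of the functions \eqref{four} is zero.

\begin{remark*}
(1) By \eqref{exact}, the functions \eqref{four} are the Jacquet integrals of $f^\eta$ divided by the factors $\eta(v)D_r(\alpha)$, which is how they arise in \cite{Sz}. If $D_0(\alpha)\ne0$, their span is exactly the space of images of $f^\eta$. If $D_0(\alpha)=0$, the quotients must be understood by continuation in $\alpha$, and the space of images is strictly smaller, since every image then vanishes at $\iota(\pi^{-1})$. Each Weyl orbit contains a point with $|\alpha_n|\le\dots\le|\alpha_1|\le1$, and $D_0\ne0$ there.

(2) If $(-1,\pi)=-1$, the matching of functions with Jacquet integrals in \eqref{exact} differs from the one printed in \cite{Sz} by $(\alpha,\beta)\mapsto(-\alpha,(-1)^n\beta)$. This amounts to replacing $\gamma$ by $\gamma^{-1}$ in the inducing character. It changes neither $\omega$ nor the set \eqref{four}.
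\end{remark*}

The two supplements to the theorem in \cite{Sz} can be read off from the formulas.

\begin{cor}
If $n$ is odd, the functions \eqref{four} transform on the left under $\overline{F^*I_{2n}}$ by the four distinct extensions of the central character of $I(\omega)$. In particular they are linearly independent. If $n$ is even, they are linearly independent whenever $E(\alpha)\ne0$.
\end{cor}
\begin{proof}
Take $m=0$ for the sign $+$ and $m=1$ for the sign $-$. By (C1),
\[
\kk^{\eta\,\pm}_{\alpha,\beta}(z(b)g)=(b,\pi)^{nm}\gamma(b^n)^{-1}\beta^{\ord b}\,\kk^{\eta\,\pm}_{\alpha,\beta}(g).
\]
For odd $n$ the center of $\mGG$ is $\overline{F^{*2}I_{2n}}$, and the first assertion follows. In general, functions with different signs have disjoint supports, and the two functions with the same sign both equal $1$ at $\iota(\pi^{-m})$. The recurrence \eqref{rec} at $k=0$ gives $S_r(\alpha,e_n)=E(\alpha)-r$. So these two functions are not proportional when $E(\alpha)\ne0$.
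\end{proof}

\end{document}
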